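\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[A formula for the Kashiwara--Zelevinsky involution]{A closed formula for the Kashiwara--Zelevinsky involution in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the Kashiwara involution on the crystal $B_e(\infty)$ of affine type $A$, that is, for the Zelevinsky involution at a root of unity. It extends the theorem of Knight and Zelevinsky to the cyclic quiver. We also give an algorithm which acts directly on multisegments and whose number of steps is bounded independently of the multiplicities. Both follow from the determination of the generic ranks of the maps $x^sy^k$, where $x$ is any nilpotent representation of the cyclic quiver over an infinite field and $y$ is a commuting operator of opposite degree. As an application, we obtain a non-recursive description of the Mullineux involution by disjoint paths in the Young diagram.
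\end{abstract}

\section{Introduction}

Aperiodic multisegments label both the vertices of the crystal $B_e(\infty)$ of type $A_{e-1}^{(1)}$ and the simple modules with integral weights of the affine Hecke algebras of type $A$ at a primitive $e$-th root of unity. They therefore carry the Kashiwara involution $\ast$ and the Zelevinsky involution $\tau$. Jacon and Lecouvey \cite{JL} gave an elementary proof that $\ast=\tau$, together with a procedure for computing this map. The purpose of this paper is to write $\psi^\ast$ explicitly in terms of $\psi$. We begin with what is already known.

For $e=\infty$ there are two classical answers: the algorithm of Moeglin and Waldspurger \cite{MW}, and the closed formula of Knight and Zelevinsky \cite{KZ}. For finite $e$, Leclerc, Thibon and Vasserot \cite{LTV} showed that $\psi^\tau$ is the type of a generic operator commuting with an operator of type $\psi$, and they computed it by following a path in the crystal. They pointed out that the choice of path made in \cite{MW} depends on a total order on the residues, which the cyclic quiver lacks. The procedure of \cite{JL} avoids crystal paths. It turns $\psi$ into a multipartition, and then applies crystal isomorphisms and the Mullineux map. The involution also governs the Aubert--Zelevinsky duality for modular representations of $p$-adic general linear groups \cite{MS}, where the theory of derivatives leads again to the algorithm of \cite{LTV} (see \cite{Dr}). All these methods are recursive, as are the usual algorithms for the Mullineux map itself (see \cite{J,JL2}). To our knowledge, no formula like that of \cite{KZ} was available for finite $e$.

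Our formula is the following. Replace each segment of $\psi$ by all the intervals of $\Z$ which lift it. For $i\le j$, let $G(i,j)$ be the largest number of these intervals which meet $[i,j]$ and can be split into $j-i$ nested families. Then the multiplicity of $[i,j]$ in $\psi^\ast$ is
\begin{equation*}
G(i-1,j)+G(i,j+1)-G(i,j)-G(i-1,j+1).
\end{equation*}
We also define an elementary operator $\partial$ on multisegments, and show that $(\partial\psi)^\ast$ is obtained from $\psi^\ast$ by deleting the last entry of every segment. One can then read $\psi^\ast$ on the weights of $\psi,\partial\psi,\partial^2\psi,\ldots$ This takes $O(e^2\ell^2)$ arithmetic operations, where $\ell$ is the maximal length of a segment, whatever the multiplicities are. Unlike the algorithm of \cite{MW}, ours does not extract the segments of $\psi^\ast$ one at a time, and it needs no order on the residues. Since it does not use the Mullineux map either, we can reverse the approach of \cite{JL} and deduce a formula for that map.

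These results come from a theorem of linear algebra, Theorem \ref{Th_main}, which holds over every infinite field and without any aperiodicity hypothesis. A commuting operator lifts to a periodic operator on a $\Z$-graded space, so the case $e=\infty$ bounds its ranks from above. The point is to prove that periodicity does not lower the generic ranks. We do this by restricting the operator to its image and showing that the restriction is again generic.

Some ingredients have earlier sources. The operator $\partial$ is a periodic form of Viennot's shadow construction \cite{Vi}. That construction is applied to multisegments in a different way in \cite{GL}, and another periodic version appears in \cite{CPY}. Passing to the image of a generic commuting matrix is the idea used by Irving, Ko\v{s}ir and Mastnak \cite{IKM} for ungraded matrices. Xu's algorithm \cite{Xu} also computes the Mullineux map one column at a time.

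Section 2 fixes the notation and gives the upper bound on ranks. The operator $\partial$ is introduced in Section 3, and the formula is proved in Section 4. Section 5 contains the algorithm. In Section 6 we treat the Mullineux involution, and we show that Theorem \ref{Th_main} also contains a theorem of Basili on commuting nilpotent matrices.

\section{Multisegments and graded nilpotent operators}

Throughout, $\F$ is an infinite field and $2\le e\le\infty$, with $e\Z=\{0\}$ when $e=\infty$. A property holds for a \emph{generic} element of a finite-dimensional $\F$-vector space if it holds on a nonempty Zariski open subset. Finitely many such subsets always meet.

\subsection{Multisegments and their lifts}

An interval $\Gamma=[a,b]$ of $\Z$, with $a\le b$, has \emph{head} $h(\Gamma)=a$, \emph{tail} $t(\Gamma)=b$ and \emph{length} $b-a+1$. A \emph{segment} is an interval up to translation by $e\Z$. A \emph{multisegment} is a finite formal sum $\psi=\Delta_1+\cdots+\Delta_N$ of segments, and $m_\psi(a,b)$ denotes the multiplicity of $[a,b]$ in $\psi$. For finite $e$, put $\delta_l=\sum_{i=0}^{e-1}[i,i+l-1]$. We call $\psi$ \emph{aperiodic} if it contains none of the $\delta_l$, a condition which is void for $e=\infty$. Let $\Psi_e$ be the set of aperiodic multisegments.

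The \emph{lift} $\widetilde\psi$ is the set of pairs $(\nu,\Gamma)$, where $1\le\nu\le N$ and $\Gamma$ is an interval in the class $\Delta_\nu$. We call these pairs \emph{members} and usually omit $\nu$. Thus distinct members may have the same underlying interval. Order $\widetilde\psi$ by
\begin{equation*}
\Gamma'\prec\Gamma\iff h(\Gamma')<h(\Gamma)\ \text{ and }\ t(\Gamma')<t(\Gamma).
\end{equation*}
Two distinct members are incomparable exactly when one contains the other. Hence the antichains are the nested families. For all $p,q\in\Z$, consider the finite poset
\begin{equation*}
S_\psi(p,q)=\{\Gamma\in\widetilde\psi\mid h(\Gamma)\le p,\ t(\Gamma)\ge q\}.
\end{equation*}
For $a\le b$, the set $S_\psi(a,b)$ consists of the members which contain $[a,b]$, and $S_\psi(b,a)$ of those which meet $[a,b]$. The numbers $r_\psi(a,b)=|S_\psi(a,b)|$, $a\le b$, determine $\psi$ by
\begin{equation}\label{eq_mult}
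m_\psi(a,b)=r_\psi(a,b)-r_\psi(a-1,b)-r_\psi(a,b+1)+r_\psi(a-1,b+1).
\end{equation}

\subsection{The modules $V_\psi$}\label{subsec_modules}

A \emph{module} is a finite-dimensional $\Z/e\Z$-graded vector space $V$ with a nilpotent operator $x$ of degree $1$. For $c\in\Z$, we write $V_c$ for the component of degree $c+e\Z$.

The module $V_\psi$ has a basis of symbols $\langle\Gamma,c\rangle$, with $\Gamma\in\widetilde\psi$ and $c\in\Gamma$, taken up to simultaneous translation of $\Gamma$ and $c$ by $e\Z$. The vector $\langle\Gamma,c\rangle$ has degree $c$, and
\begin{equation*}
x\langle\Gamma,c\rangle=\langle\Gamma,c+1\rangle,\qquad\text{where }\langle\Gamma,c\rangle=0\text{ for }c>t(\Gamma).
\end{equation*}
For a fixed integer $c$, the vectors $\langle\Gamma,c\rangle$ with $\Gamma\ni c$ form a basis of $(V_\psi)_c$. Each $e\Z$-orbit of members gives one indecomposable summand. Every module $V$ is isomorphic to a unique $V_\psi$. We call $\psi$ its \emph{type}; it is characterized by $\rk(x^{b-a}\colon V_a\to V_b)=r_\psi(a,b)$. Likewise, a nilpotent operator $y$ of degree $-1$ has \emph{type} $\chi$ if $\rk(y^{j-i}\colon V_j\to V_i)=r_\chi(i,j)$ for all $i\le j$.

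For $s\in\{0,1\}$, let $\Hom^s(V,W)$ be the space of linear maps of degree $-s$ which commute with $x$. Put $E(V)=\Hom^1(V,V)$. Suppose that $\Gamma\in\widetilde\psi$ and $\Gamma'\in\widetilde\chi$ satisfy
\begin{equation}\label{eq_hom}
h(\Gamma')\le h(\Gamma)-s\quad\text{and}\quad t(\Gamma')\le t(\Gamma)-s.
\end{equation}
Then there is a map $\varphi^s(\Gamma,\Gamma')\in\Hom^s(V_\psi,V_\chi)$, possibly zero, which sends $\langle\Gamma,c\rangle$ to $\langle\Gamma',c-s\rangle$ for $c\in\Gamma$ and kills the other summands. These maps span $\Hom^s(V_\psi,V_\chi)$. Indeed, on the summand of $\Gamma=[a,b]$, a homomorphism is determined by the image of $\langle\Gamma,a\rangle$. This image has degree $a-s$ and is killed by $x^{b-a+1}$, so it is a combination of vectors $\langle\Gamma',a-s\rangle$ with $t(\Gamma')\le b-s$.

\subsection{The involutions $\ast$, $\tau$ and $\sharp$}

We identify $\Psi_e$ with $B_e(\infty)$ as in \cite{LTV,JL}, and we write $\psi^\ast$ for the common image of $\psi$ under $\ast$ and $\tau$ \cite{JL}. Let $\sharp$ be the involution of $B_e(\infty)$ which negates the labels of the arrows, and let $\rho$ replace each segment $[a,b]$ by $[-b,-a]$. Then $\psi^\sharp=(\psi^\ast)^\rho$ by \cite{LTV,JL}. We shall use the following description of $\psi^\ast$. It is due to \cite{MW} for $e=\infty$ and to \cite[\S 5.3]{LTV} in general, where it is derived from \cite{KS}.

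\begin{theorem}\label{Th_LTV}
Let $\F=\mathbb{C}$ and $\psi\in\Psi_e$. A generic element of $E(V_\psi)$ is nilpotent of type $\psi^\ast$.
\end{theorem}

In \cite{LTV} the degrees of $x$ and $y$ are opposite to ours. Transposition exchanges the two conventions and preserves types.

\subsection{Ranks and antichains}

For a finite poset $(S,\prec)$ and $k\ge0$, let $d_k(S)$ be the maximal size of a union of $k$ antichains. By the theorem of Greene and Kleitman \cite{GK}, for each $k$ there is a partition of $S$ into chains $C$ such that
\begin{equation}\label{eq_GK}
d_k(S)=\sum_C\min(|C|,k).
\end{equation}
Call a matrix $Y$ indexed by $S\times S$ \emph{strict} if $Y(\Gamma',\Gamma)=0$ unless $\Gamma'\prec\Gamma$. The next lemma is essentially classical (compare \cite{Ga}).

\begin{lemma}\label{lem_poset}
If $Y_1,\ldots,Y_k$ are strict, then $\rk(Y_k\cdots Y_1)\le|S|-d_k(S)$. Moreover, there is a strict matrix $Y$ with $\rk Y^k=|S|-d_k(S)$.
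\end{lemma}

\begin{proof}
Let $F$ be a union of $k$ antichains with $|F|=d_k(S)$. For $\Gamma\in S$, let $g(\Gamma)\in\{0,\ldots,k\}$ be the maximal size of a chain in $\{\Theta\in F\mid\Theta\succ\Gamma\}$. Given a chain $\Gamma_0\succ\cdots\succ\Gamma_k$, let $u$ be the largest index with $g(\Gamma_u)\ge u$. If $u=k$, then $g(\Gamma_k)=k$, and $\Gamma_k\notin F$ because $F$ has no chain of size $k+1$. If $u<k$, then $u\le g(\Gamma_u)\le g(\Gamma_{u+1})\le u$. This again gives $g(\Gamma_u)=u$ and $\Gamma_u\notin F$.

Let $P_u$ be the diagonal projection which kills exactly the $\Gamma\notin F$ with $g(\Gamma)=u$. We have just shown that $P_kY_kP_{k-1}\cdots P_1Y_1P_0=0$. Erasing the factor $P_u$ increases the rank by at most $\rk(1-P_u)$, and $\sum_u\rk(1-P_u)=|S|-|F|$. This proves the inequality. For the last assertion, take the chains of (\ref{eq_GK}), and let $Y$ move each element one step down its chain and kill the bottom elements.
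\end{proof}

An operator $z$ on $V_\psi$ will be called \emph{triangular} if each $z\langle\Gamma,c\rangle$ is a combination of vectors $\langle\Gamma',c-1\rangle$ with $\Gamma'\prec\Gamma$. By (\ref{eq_hom}), every element of $E(V_\psi)$ is triangular. When $e=\infty$ and $a=b$, the following lemma is a form of the theorem of \cite{KZ}.

\begin{lemma}\label{lem_upper}
Let $V=V_\psi$, $a\le b$, $k\ge0$ and $S=S_\psi(a+k,b)$. For every triangular operator $z$,
\begin{equation*}
\rk(x^{b-a}z^k\colon V_{a+k}\to V_b)\le|S|-d_k(S).
\end{equation*}
If $e=\infty$, equality holds for some $z\in E(V)$.
\end{lemma}

\begin{proof}
The coefficient of $\langle\Gamma_k,b\rangle$ in $x^{b-a}z^k\langle\Gamma_0,a+k\rangle$ is a sum of products of coefficients of $z$. The sum runs over the chains $\Gamma_0\succ\cdots\succ\Gamma_k$ such that $b\in\Gamma_k$ and $a+k-u\in\Gamma_u$ for all $u$. Such a chain lies in $S$. Conversely, a chain $\Gamma_0\succ\cdots\succ\Gamma_k$ of $S$ has $h(\Gamma_u)\le a+k-u$ and $t(\Gamma_u)\ge b+k-u$, so it satisfies these conditions.

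Up to zero rows and columns, the matrix of our map is therefore $Y_k\cdots Y_1$, for the following strict matrices on $S$. The entry $Y_u(\Gamma',\Gamma)$ is the coefficient of $\langle\Gamma',a+k-u\rangle$ in $z\langle\Gamma,a+k-u+1\rangle$ when both symbols are basis vectors. The other entries with $\Gamma'\prec\Gamma$ do not affect the product and may be chosen freely. The inequality now follows from Lemma \ref{lem_poset}.

If $e=\infty$, take $Y$ as in Lemma \ref{lem_poset} and put $z=\sum Y(\Gamma',\Gamma)\varphi^1(\Gamma,\Gamma')$, the sum being over $\Gamma'\prec\Gamma$ in $S$. We may then choose $Y_u=Y$ for all $u$.
\end{proof}

The last step fails for finite $e$, because all translates of a pair $(\Gamma,\Gamma')$ must then receive the same coefficient.

\section{The operator $\partial$ on multisegments}

\subsection{Ladders}

Define a second order on $\widetilde\psi$ by setting $(\nu,\Gamma)\sqsubset(\nu',\Gamma')$ if $\Gamma\subsetneq\Gamma'$, or if $\Gamma=\Gamma'$ and $\nu>\nu'$. Two distinct members are comparable for exactly one of $\prec$ and $\sqsubset$. The \emph{depth} of $\Gamma$ is the maximal size of a $\sqsubset$-chain with smallest element $\Gamma$. It is finite and invariant under $e\Z$.

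The members of depth $d$ form the $d$-th \emph{ladder}. They are pairwise incomparable for $\sqsubset$, so each ladder is totally ordered by $\prec$. By the definition of depth, we have the following property.
\begin{itemize}
\item[(L)] If $1\le d'\le d$, every member of depth $d$ is contained in a member of depth $d'$.
\end{itemize}
Let $\Gamma^-\prec\Gamma$ be the immediate predecessor of $\Gamma$ in its ladder. It exists unless $\Gamma$ is the least element of the ladder, which can only happen for $e=\infty$. The map $\Gamma\mapsto\Gamma^-$ is injective and commutes with $e\Z$.

\begin{definition}
A member $\Gamma$ is \emph{active} if $\Gamma^-$ exists and $t(\Gamma^-)\ge h(\Gamma)-1$. We then put
\begin{equation*}
\partial\Gamma=[h(\Gamma)-1,\ t(\Gamma^-)]\subseteq\Gamma^-.
\end{equation*}
The multisegment $\partial\psi$ is the sum of the segments $\partial\Gamma$, where $\Gamma$ runs over the active members modulo $e\Z$.
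\end{definition}

Clearly $\partial\psi$ does not depend on the numbering of the segments of $\psi$. We index the members of its lift by the active members of $\widetilde\psi$.

\subsection{Two properties of ladders}

The first property is that $\partial$ is local. In its statement, a finite family of intervals is regarded as a multisegment for $e=\infty$.

\begin{lemma}\label{lem_local}\
\begin{enumerate}
\item For all $p,q\in\Z$, we have $S_{\partial\psi}(p-1,q)=\partial(S_\psi(p,q))$.
\item If $a\le b$ and $S=S_\psi(a+1,b)$, then $r_{\partial\psi}(a,b)=|S|-d_1(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1: The set $S=S_\psi(p,q)$ is closed upwards for $\sqsubset$, so its elements have the same depth in $S$ as in $\widetilde\psi$. It meets each ladder in a set of consecutive elements. Hence $\partial S$ consists of the $\partial\Gamma$ such that $\Gamma$ is active and $\Gamma,\Gamma^-\in S$. The last condition is equivalent to $h(\Gamma)\le p$ and $t(\Gamma^-)\ge q$, that is, to $\partial\Gamma\in S_{\partial\psi}(p-1,q)$.

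2: If $\Gamma,\Gamma^-\in S$, then $h(\Gamma)-1\le a\le b\le t(\Gamma^-)$, so $\Gamma$ is active. By 1, the difference $|S|-r_{\partial\psi}(a,b)$ is thus the number of ladders which meet $S$. This is the maximal size of a $\sqsubset$-chain in $S$, namely $d_1(S)$.
\end{proof}

The second property says that ladders do not cross.

\begin{lemma}\label{lem_cross}
Let $\Gamma$ and $\Theta$ be active members with $\partial\Theta\prec\partial\Gamma$. Then $h(\Theta)\le h(\Gamma^-)$ or $t(\Theta)\le t(\Gamma^-)$.
\end{lemma}

\begin{proof}
Otherwise we have
\begin{equation*}
h(\Gamma^-)<h(\Theta)<h(\Gamma)\quad\text{and}\quad t(\Theta^-)<t(\Gamma^-)<t(\Theta).
\end{equation*}
A member of the ladder of $\Gamma$ has head at least $h(\Gamma)$ or tail at most $t(\Gamma^-)$, so it does not contain $\Theta$. By (L), the depth of $\Theta$ is less than that of $\Gamma$. A member of the ladder of $\Theta$ has head at least $h(\Theta)$ or tail at most $t(\Theta^-)$, so it does not contain $\Gamma^-$. By (L), the depth of $\Gamma^-$ is less than that of $\Theta$. This is absurd, since $\Gamma$ and $\Gamma^-$ have the same depth.
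\end{proof}

\section{The formula for $\ast$ on $B_e(\infty)$}

For $V=V_\psi$, $a\le b$ and $k\ge0$, put
\begin{equation*}
R^k_\psi(a,b)=\max_{y\in E(V)}\rk(x^{b-a}y^k\colon V_{a+k}\to V_b).
\end{equation*}
The maximum is attained by a generic $y$. Here is our main result.

\begin{theorem}\label{Th_main}
Let $\psi$ be any multisegment, aperiodic or not. Let $a\le b$, $k\ge0$ and $S=S_\psi(a+k,b)$. Then, over every infinite field,
\begin{equation*}
R^k_\psi(a,b)=r_{\partial^k\psi}(a,b)=|S|-d_k(S).
\end{equation*}
\end{theorem}

Before proving it, we deduce the formula for the involution.

\begin{corollary}\label{cor_main}
Let $\psi\in\Psi_e$. For $i\le j$, put $G(i,j)=d_{j-i}(S_\psi(j,i))$.
\begin{enumerate}
\item We have $r_{\psi^\ast}(i,j)=|S_\psi(j,i)|-G(i,j)=r_{\partial^{j-i}\psi}(i,i)$.
\item The multiplicity of $[i,j]$ in $\psi^\ast$ is
\begin{equation*}
G(i-1,j)+G(i,j+1)-G(i,j)-G(i-1,j+1).
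\end{equation*}
\item This is also the multiplicity of $[i,j]$ in the Moeglin--Waldspurger dual of any finite subfamily of $\widetilde\psi$ which includes all the members meeting $[i-1,j+1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion 1 follows from Theorems \ref{Th_LTV} and \ref{Th_main}, with $a=b=i$ and $k=j-i$. Now substitute it in (\ref{eq_mult}). The sum
\begin{equation*}
|S_\psi(j,i)|-|S_\psi(j,i-1)|-|S_\psi(j+1,i)|+|S_\psi(j+1,i-1)|
\end{equation*}
counts the members with head $j+1$ and tail $i-1$, so it is zero. This gives 2. The formula in 2 only involves members meeting $[i-1,j+1]$, and it also holds for $e=\infty$. This gives 3.
\end{proof}

The proof of the theorem has two steps. We first show that the image of a generic $y$ has type $\partial\psi$. We then show that a generic commuting operator on a module of type $\partial\psi$ arises as the restriction of some $y$ to its image. In the rest of this section, $V=V_\psi$ and $W=V_{\partial\psi}$.

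\subsection{The image of a generic operator}

Let $\Gamma$ run over the active members modulo $e\Z$, and put
\begin{align*}
\pi_0&=\sum_\Gamma\varphi^1(\Gamma,\partial\Gamma)\in\Hom^1(V,W),\\
\iota_0&=\sum_\Gamma\varphi^0(\partial\Gamma,\Gamma^-)\in\Hom^0(W,V).
\end{align*}
Condition (\ref{eq_hom}) holds in both cases because $\Gamma^-\prec\Gamma$. The map $\pi_0$ is surjective, as its image contains each generator $\langle\partial\Gamma,h(\Gamma)-1\rangle$. The map $\iota_0$ is injective, as $\partial\Gamma\subseteq\Gamma^-$ and $\Gamma\mapsto\Gamma^-$ is injective.

\begin{proposition}\label{prop_image}
For generic $y\in E(V)$, the submodule $yV$ is isomorphic to $W$.
\end{proposition}

\begin{proof}
The rank of $x^{b-a}\colon(yV)_a\to(yV)_b$ is that of $x^{b-a}y\colon V_{a+1}\to V_b$. By Lemmas \ref{lem_upper} and \ref{lem_local}, it is at most $r_{\partial\psi}(a,b)$. For $y=\iota_0\pi_0$ we have $yV\simeq W$, so all these bounds are attained. Only finitely many of them are nonzero, up to translation by $e\Z$. Hence they are all attained by a generic $y$, and they determine the type of $yV$.
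\end{proof}

\subsection{The restriction to the image}

\begin{proposition}\label{prop_dom}
The map
\begin{equation*}
\Hom^0(W,V)\times\Hom^1(V,W)\longrightarrow E(W),\qquad(\iota,\pi)\longmapsto\pi\iota
\end{equation*}
has Zariski dense image.
\end{proposition}

\begin{proof}
We first show that its differential $D(\iota,\pi)=\pi\iota_0+\pi_0\iota$ at $(\iota_0,\pi_0)$ is surjective. By \S\ref{subsec_modules}, the space $E(W)$ is spanned by the maps $\eta=\varphi^1(\partial\Gamma,\partial\Theta)$ with $\partial\Theta\prec\partial\Gamma$. Lemma \ref{lem_cross} leaves two cases.
\begin{itemize}
\item Suppose $h(\Theta)\le h(\Gamma^-)$. Then $h(\partial\Theta)<h(\Gamma^-)$, and also $t(\partial\Theta)<t(\partial\Gamma)=t(\Gamma^-)$. Thus $\pi=\varphi^1(\Gamma^-,\partial\Theta)$ is defined. The summand of $\partial\Gamma$ is the only one which $\iota_0$ sends into the summand of $\Gamma^-$. Hence $\pi\iota_0=\eta$.
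\item Suppose $t(\Theta)\le t(\Gamma^-)=t(\partial\Gamma)$. We also have $h(\Theta)=h(\partial\Theta)+1\le h(\partial\Gamma)$. Thus $\iota=\varphi^0(\partial\Gamma,\Theta)$ is defined, and $\pi_0\iota=\eta$.
\end{itemize}
So $D$ is surjective.

Now assume that a nonzero polynomial $f$ on $E(W)$ vanishes on all the products $\pi\iota$. Let $f_d$ be the nonzero homogeneous component of lowest degree $d$ of the polynomial $\eta\mapsto f(\pi_0\iota_0+\eta)$. For every $(\iota,\pi)$, the polynomial $\epsilon\mapsto f((\pi_0+\epsilon\pi)(\iota_0+\epsilon\iota))$ is zero, and its coefficient of $\epsilon^d$ is $f_d(D(\iota,\pi))$. Hence $f_d$ vanishes on $E(W)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_rec}
For $a\le b$ and $k\ge0$, we have $R^{k+1}_\psi(a,b)=R^k_{\partial\psi}(a,b)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_image}, some $y\in E(V)$ attains $R^{k+1}_\psi(a,b)$ and satisfies $yV\simeq W$. Its restriction to $yV$ lies in $E(yV)$, and
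\begin{equation*}
x^{b-a}y^{k+1}V_{a+k+1}=x^{b-a}y^k(yV)_{a+k}.
\end{equation*}
Therefore $R^{k+1}_\psi(a,b)\le R^k_{\partial\psi}(a,b)$.

Conversely, the pairs $(\iota,\pi)$ with $\iota$ injective and $\pi$ surjective form an open set containing $(\iota_0,\pi_0)$. The pairs such that $\pi\iota$ attains $R^k_{\partial\psi}(a,b)$ form an open set, which is nonempty by Proposition \ref{prop_dom}. Take a pair in both sets and put $y=\iota\pi\in E(V)$. Then
\begin{equation*}
x^{b-a}y^{k+1}=\iota\,x^{b-a}(\pi\iota)^k\,\pi\quad\text{and}\quad\pi V_{a+k+1}=W_{a+k}.
\end{equation*}
So $x^{b-a}y^{k+1}$ has rank $R^k_{\partial\psi}(a,b)$ on $V_{a+k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Since $R^0_\chi=r_\chi$ for every $\chi$, the first equality follows from Proposition \ref{prop_rec}. It holds for every $e$, including $\infty$.

For the second one, regard $S$ as a multisegment $\sigma$ for $e=\infty$, so that $S_\sigma(a+k,b)=S$. Applying assertion 1 of Lemma \ref{lem_local} $k$ times, both to $\psi$ and to $\sigma$, we get
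\begin{equation*}
S_{\partial^k\psi}(a,b)=\partial^kS=S_{\partial^k\sigma}(a,b).
\end{equation*}
Hence $r_{\partial^k\psi}(a,b)=r_{\partial^k\sigma}(a,b)=R^k_\sigma(a,b)$. By the case $e=\infty$ of Lemma \ref{lem_upper}, this number is $|S|-d_k(S)$.
\end{proof}

\section{Computation of the involution $\ast$}

From now on, $e$ is finite. We denote by $\ell$ the maximal length of a segment of the nonempty multisegment $\psi$.

\subsection{A piecewise linear expression for $\partial$}

Put $L(p,q)=d_1(S_\psi(p,q))$. This function satisfies $L(p+e,q+e)=L(p,q)$ and vanishes for $q-p\ge\ell$. We set $m_\psi(p,q)=0$ when $p>q$.

\begin{proposition}\label{prop_PL}
For all $p,q$ and all $a\le b$, we have
\begin{align}
L(p,q)&=m_\psi(p,q)+\max\{L(p-1,q),\,L(p,q+1)\},\label{eq_L}\\
m_{\partial\psi}(a,b)&=\min\{L(a,b),\,L(a+1,b+1)\}-L(a,b+1).\label{eq_d}
\end{align}
In particular, $\partial(\psi+\delta_l)=\partial\psi+\delta_l$ for every $l\ge1$.
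\end{proposition}

\begin{proof}
The copies of $[p,q]$, if any, can be added to every nested family in $S_\psi(p,q)$. Among the other members of such a family, the smallest lies in $S_\psi(p-1,q)$ or in $S_\psi(p,q+1)$, and the larger ones then lie in the same set. This gives (\ref{eq_L}). By Lemma \ref{lem_local} and (\ref{eq_mult}),
\begin{multline*}
m_{\partial\psi}(a,b)=m_\psi(a+1,b)-L(a+1,b)\\+L(a,b)+L(a+1,b+1)-L(a,b+1).
\end{multline*}
Substituting (\ref{eq_L}) for $L(a+1,b)$ gives (\ref{eq_d}).

By (\ref{eq_L}), adding $\delta_l$ to $\psi$ increases $L(a,b)$ by $1$ when $[a,b]$ has length at most $l$, and leaves it unchanged otherwise. The last assertion then follows from (\ref{eq_d}).
\end{proof}

\subsection{The graph of a multisegment}\label{subsec_graph}

The basis vectors $v=\langle\Gamma,c\rangle$ of $V_\psi$ correspond to the entries of the segments of $\psi$. Put $\alpha(v)=c-h(\Gamma)$ and $\omega(v)=t(\Gamma)-c$. Let $\mathcal{G}_\psi$ be the directed graph on these vectors with an arrow $v\to v'$ whenever
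\begin{equation*}
\deg v'\equiv\deg v-1\pmod e,\qquad\alpha(v')\ge\alpha(v),\qquad\omega(v')\le\omega(v).
\end{equation*}
Writing $v'=\langle\Gamma',c-1\rangle$, the two inequalities mean that $\Gamma'\prec\Gamma$. So the triangular operators are exactly the matrices supported on the arrows of $\mathcal{G}_\psi$.

\begin{proposition}\label{prop_stop}
Let $\psi\in\Psi_e$ and $K=(e-1)(2\ell-1)$.
\begin{enumerate}
\item The graph $\mathcal{G}_\psi$ is acyclic, and $\partial^K\psi=\emptyset$.
\item We have $\partial\psi\in\Psi_e$, and $(\partial\psi)^\ast$ is obtained by deleting the tail of every segment of $\psi^\ast$.
\end{enumerate}
\end{proposition}

\begin{proof}
1: Along a walk, the integer $\alpha-\omega\in[1-\ell,\ell-1]$ weakly increases, and it stays constant only if $\alpha$ and $\omega$ both do. If $e$ consecutive vertices had the same $\alpha$ and $\omega$, then $\psi$ would contain $\delta_{\alpha+\omega+1}$. So a walk has at most $K$ vertices. It follows that $\mathcal{G}_\psi$ is acyclic and that $y^K=0$ for all $y\in E(V_\psi)$. Theorem \ref{Th_main} gives $\partial^K\psi=\emptyset$.

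2: If $\partial\psi$ contained some $\delta_l$, so would $\partial^K\psi$ by Proposition \ref{prop_PL}. Thus $\partial\psi$ is aperiodic. Corollary \ref{cor_main} gives $r_{(\partial\psi)^\ast}(i,j)=r_{\psi^\ast}(i,j+1)$ for all $i\le j$, which is the claim.
\end{proof}

\subsection{The algorithm}\label{subsec_algo}

Let $\psi\in\Psi_e$. By Corollary \ref{cor_main}, the following steps compute $\psi^\ast$.
\begin{enumerate}
\item Compute $\partial\psi,\partial^2\psi,\ldots$ until the empty multisegment is reached, either with ladders or with (\ref{eq_L}) and (\ref{eq_d}).
\item For each residue $i$, count the number $c_k(i)=r_{\partial^k\psi}(i,i)$ of entries of residue $i$ in $\partial^k\psi$.
\item Then $\psi^\ast$ has exactly $c_k(i)-c_{k+1}(i-1)$ segments with head $i$ and length greater than $k$.
\end{enumerate}
Indeed, the last number is $r_{\psi^\ast}(i,i+k)-r_{\psi^\ast}(i-1,i+k)$. The operator $\partial$ does not increase the maximal length. Hence each application of $\partial$, and each computation of $c_k$ from (\ref{eq_mult}), costs $O(e\ell)$ additions, subtractions and comparisons. By Proposition \ref{prop_stop}, the total is $O(e^2\ell^2)$.

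\subsection{Example}

Take $e=3$ and $\psi=[0,3]+[1,2]+[0,0]$. There are two ladders:
\begin{gather*}
\cdots\succ[3,6]\succ[0,3]\succ\cdots,\\
\cdots\succ[4,5]\succ[3,3]\succ[1,2]\succ[0,0]\succ\cdots.
\end{gather*}
They give $\partial\psi=[2,3]+[2,2]+[0,0]$. Next, $\partial^2\psi=[2,2]$ and $\partial^3\psi=\emptyset$. Listing the residues in the order $0,1,2$, we find
\begin{equation*}
c_0=(3,2,2),\qquad c_1=(2,0,2),\qquad c_2=(0,0,1).
\end{equation*}
Step 3 yields $(1,0,2)$, $(1,0,2)$ and $(0,0,1)$ for $k=0,1,2$. Thus
\begin{equation*}
\psi^\ast=[2,4]+[2,3]+[0,1].
\end{equation*}
To illustrate the closed formula, note that the members meeting $[2,4]$ are $[0,3]$, $[1,2]$, $[3,6]$, $[4,5]$ and $[3,3]$. Two nested families can cover the first four, but not all five. So $r_{\psi^\ast}(2,4)=5-4=1$.

With the crystal operators of \cite{JL}, we have $\psi=\widetilde f_0\widetilde f_2^{\,2}\widetilde f_1\widetilde f_0^{\,2}\widetilde f_1\emptyset$. The same word in the operators $\widehat f_i=\widetilde f_i^{\,\ast}$ gives the multisegment $\psi^\ast$ found above.

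\section{Further consequences}

\subsection{Disjoint paths and the Mullineux involution}

We use a theorem of Gansner \cite{Ga}. Let $\mu$ be the Jordan type of a generic complex matrix supported on the arrows of a finite acyclic directed graph. Then $\mu_1+\cdots+\mu_s$ is the maximal number of vertices covered by at most $s$ vertex-disjoint paths.

\begin{theorem}\label{Th_paths}
Let $\psi\in\Psi_e$, and let $\mu_1\ge\mu_2\ge\cdots$ be the lengths of the segments of $\psi^\ast$. Then $\mu_1+\cdots+\mu_s$ is the maximal number of vertices of $\mathcal{G}_\psi$ covered by at most $s$ vertex-disjoint paths.
\end{theorem}

\begin{proof}
Take $\F=\mathbb{C}$. Let $z$ be a generic triangular operator and $y$ a generic element of $E(V_\psi)$. Since $y$ is triangular, $\rk y^k\le\rk z^k$ for all $k$. Lemma \ref{lem_upper} and Theorem \ref{Th_main} give the opposite inequality in each degree. Hence $z$ has the Jordan type of $y$, which is $\mu$ by Theorem \ref{Th_LTV}. Gansner's theorem applies, because $\mathcal{G}_\psi$ is acyclic.
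\end{proof}

For an $e$-regular partition $\lambda$, put $f(\lambda)=\sum_r[1-r,\lambda_r-r]$, the sum being over the nonzero parts. The map $f$ embeds the crystal of $e$-regular partitions in $B_e(\infty)$ \cite{AJL}. The Mullineux involution $m_e$ negates the labels of the arrows of this crystal \cite{FK}. Therefore
\begin{equation}\label{eq_Mull}
f(m_e(\lambda))=f(\lambda)^\sharp=(f(\lambda)^\ast)^\rho.
\end{equation}
In particular, the parts of $m_e(\lambda)$ are the lengths of the segments of $f(\lambda)^\ast$. Theorem \ref{Th_paths} now reads as follows.

\begin{corollary}
Let $\lambda$ be an $e$-regular partition. Draw an arrow from the node $(r,c)$ of $\lambda$ to the node $(r',c')$ whenever
\begin{equation*}
c'-r'\equiv c-r-1\pmod e,\qquad c'\ge c,\qquad\lambda_{r'}-c'\le\lambda_r-c.
\end{equation*}
Then the sum of the first $s$ parts of $m_e(\lambda)$ is the maximal number of nodes covered by at most $s$ vertex-disjoint paths.
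\end{corollary}

\begin{example}
For $e=3$ and $\lambda=(4,1)$, the arrows are $(1,1)\to(1,3)$, $(1,1)\to(2,1)$ and $(1,2)\to(1,4)$. The maxima for $s=1,2,3$ are $2,4,5$. Hence $m_3(4,1)=(2,2,1)$.
\end{example}

\begin{remark}
The analogue of (\ref{eq_Mull}) holds in every level for the embeddings $f_{\mathbf v}$ of \cite{AJL}. These are inverted explicitly in \cite[Section 5]{JL}. So \S\ref{subsec_algo} also computes the generalized Mullineux involution on FLOTW multipartitions, without any crystal isomorphism.
\end{remark}

\subsection{Commuting nilpotent matrices}

Let $B$ be a nilpotent matrix of Jordan type $P=(p_1\ge\cdots\ge p_N)$, a partition of $n$. Let $Q(P)$ be the largest Jordan type, for the dominance order, of a nilpotent matrix commuting with $B$. The poset $\mathcal{D}_P$ of \cite{IK} consists of the pairs $(\nu,u)$ with $1\le u\le p_\nu$. We have $(\nu,u)<(\nu',u')$ if $u\le u'$ and $p_\nu-u\ge p_{\nu'}-u'$, and if moreover $\nu<\nu'$ when both are equalities. The Greene partition $\lambda(\mathcal{D}_P)$ is the partition whose first $k$ columns have total size $d_k(\mathcal{D}_P)$ \cite{Gr}.

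Iarrobino and Khatami \cite[\S 1.2]{IK} observed that $Q(P)\le\lambda(\mathcal{D}_P)$ and asked whether equality holds. It does, as a consequence of Basili's work on Oblak's conjecture \cite{Ba}. We show that this equality also follows quickly from Theorem \ref{Th_main}.

\begin{corollary}
Over every infinite field, $Q(P)=\lambda(\mathcal{D}_P)$.
\end{corollary}

\begin{proof}
We must find a matrix $A$ commuting with $B$ such that $\rk A^k=n-d_k(\mathcal{D}_P)$ for $0\le k\le n$. Put $e=n+N+1$. Let $\beta$ be the permutation of $\{1,\ldots,N\}$ such that $\beta_{\nu'}<\beta_\nu$ if $p_{\nu'}>p_\nu$, or if $p_{\nu'}=p_\nu$ and $\nu'>\nu$. Let $\psi$ be the multisegment whose lift consists of the intervals
\begin{equation*}
\Gamma(\nu,u)=[-\nu-(u-1)e,\ (p_\nu-u)e+n+\beta_\nu],\qquad1\le\nu\le N,\ u\in\Z.
\end{equation*}
Such an interval contains $[0,n]$ if $1\le u\le p_\nu$, and is disjoint from $[0,n]$ otherwise. Since $e>N$, we have $\Gamma(\nu',u')\prec\Gamma(\nu,u)$ if and only if
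\begin{equation*}
(u',\nu')>(u,\nu)\quad\text{and}\quad(p_{\nu'}-u',\beta_{\nu'})<(p_\nu-u,\beta_\nu)
\end{equation*}
in the lexicographic order. By the ordering of the parts and the choice of $\beta$, this is equivalent to $(\nu,u)<(\nu',u')$ in $\mathcal{D}_P$. Thus $S_\psi(k,0)$ is the poset opposite to $\mathcal{D}_P$ for $0\le k\le n$.

Let $V=V_\psi$. The operator $x^e$ sends $\langle\Gamma(\nu,u),0\rangle$ to $\langle\Gamma(\nu,u+1),0\rangle$, so we may identify $B$ with its restriction to $V_0$. Let $A$ be the restriction of $yx$ to $V_0$, for a generic $y\in E(V)$. It commutes with $B$. For $0\le k\le n$, the map $x^k\colon V_0\to V_k$ is bijective. Hence Theorem \ref{Th_main} gives
\begin{equation*}
\rk A^k=\rk(y^k\colon V_k\to V_0)=n-d_k(\mathcal{D}_P).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJL} \textsc{S.~Ariki, N.~Jacon and C.~Lecouvey}, The modular branching rule for affine Hecke algebras of type $A$, Adv. Math. \textbf{228} (2011), 481--526.

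\bibitem{Ba} \textsc{R.~Basili}, On the maximum nilpotent orbit which intersects the centralizer of a matrix, Transform. Groups \textbf{27} (2022), 1--30.

\bibitem{CPY} \textsc{M.~Chmutov, P.~Pylyavskyy and E.~Yudovina}, Matrix-ball construction of affine Robinson--Schensted correspondence, Selecta Math. \textbf{24} (2018), 667--750.

\bibitem{Dr} \textsc{J.~Droschl}, On modular representations of inner forms of $\mathrm{GL}_n$ over a local non-archimedean field, arXiv:2402.13969.

\bibitem{FK} \textsc{B.~Ford and A.~Kleshchev}, A proof of the Mullineux conjecture, Math. Z. \textbf{226} (1997), 267--308.

\bibitem{Ga} \textsc{E.~R.~Gansner}, Acyclic digraphs, Young tableaux and nilpotent matrices, SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 429--440.

\bibitem{Gr} \textsc{C.~Greene}, Some partitions associated with a partially ordered set, J. Combin. Theory Ser. A \textbf{20} (1976), 69--79.

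\bibitem{GK} \textsc{C.~Greene and D.~J.~Kleitman}, The structure of Sperner $k$-families, J. Combin. Theory Ser. A \textbf{20} (1976), 41--68.

\bibitem{GL} \textsc{M.~Gurevich and E.~Lapid}, Robinson--Schensted--Knuth correspondence in the representation theory of the general linear group over a non-archimedean local field, Represent. Theory \textbf{25} (2021), 644--678.

\bibitem{IK} \textsc{A.~Iarrobino and L.~Khatami}, Bound on the Jordan type of a generic nilpotent matrix commuting with a given matrix, J. Algebraic Combin. \textbf{38} (2013), 947--972.

\bibitem{IKM} \textsc{J.~Irving, T.~Ko\v{s}ir and M.~Mastnak}, A proof of the Box Conjecture for commuting pairs of matrices, arXiv:2403.18574.

\bibitem{J} \textsc{N.~Jacon}, Mullineux involution and crystal isomorphisms, arXiv:2107.02641.

\bibitem{JL} \textsc{N.~Jacon and C.~Lecouvey}, Kashiwara and Zelevinsky involutions in affine type $A$, Pacific J. Math. \textbf{243} (2009), 287--311.

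\bibitem{JL2} \textsc{N.~Jacon and C.~Lecouvey}, Crystal isomorphisms and Mullineux involution II, arXiv:2307.01065.

\bibitem{KS} \textsc{M.~Kashiwara and Y.~Saito}, Geometric construction of crystal bases, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KZ} \textsc{H.~Knight and A.~Zelevinsky}, Representations of quivers of type $A$ and the multisegment duality, Adv. Math. \textbf{117} (1996), 273--293.

\bibitem{LTV} \textsc{B.~Leclerc, J.-Y.~Thibon and E.~Vasserot}, Zelevinsky's involution at roots of unity, J. Reine Angew. Math. \textbf{513} (1999), 33--51.

\bibitem{MS} \textsc{A.~M\'{\i}nguez and V.~S\'echerre}, L'involution de Zelevinski modulo $\ell$, Represent. Theory \textbf{19} (2015), 236--262.

\bibitem{MW} \textsc{C.~Moeglin and J.-L.~Waldspurger}, Sur l'involution de Zelevinski, J. Reine Angew. Math. \textbf{372} (1986), 136--177.

\bibitem{Vi} \textsc{G.~Viennot}, Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted, in Combinatoire et repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. \textbf{579}, Springer, 1977, 29--58.

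\bibitem{Xu} \textsc{M.~Xu}, On Mullineux' conjecture in the representation theory of symmetric groups, Comm. Algebra \textbf{25} (1997), 1797--1803.

\end{thebibliography}
\end{document}
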